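\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Conflict-Free Guarding of Monotone and Orthogonal Polygons}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{conflict-free colouring, art gallery problem, visibility}

\newcommand{\CF}{\chi_{CF}}

\begin{document}
\maketitle

\begin{abstract}
In the conflict-free chromatic art gallery problem one places coloured point guards in a polygon so that every point sees some colour exactly once. For monotone polygons and for orthogonal polygons with $n$ vertices, the number of colours needed in the worst case was known to lie between $\Omega(\log\log n/\log\log\log n)$ and $O(\log n)$. We show that neither bound is tight.

(i) For monotone polygons we settle the problem: the answer is $\Theta(\log n/\log\log n)$.

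(ii) The lower bound holds already for histograms, and hence for orthogonal polygons.

(iii) Every simple orthogonal polygon can be guarded with $O(\log n/(\log\log n)^{1/6})$ colours.
\end{abstract}

\section{Introduction}

A \emph{polygon} $P$ is a closed region bounded by a simple closed polygonal curve. Two points \emph{see} each other if the segment joining them lies in $P$. A \emph{guard} is a point of $P$ with one colour. Guard sets are finite, and different guards occupy different points.

\begin{definition}
A set of guards \emph{serves} a point $p$ if some colour occurs exactly once among the guards that $p$ sees. It is a \emph{conflict-free guarding} of $P$ if it serves every point of $P$. We write $\CF(P)$ for the smallest number of colours in such a guarding.
\end{definition}

B\"artschi and Suri \cite{BS} posed the problem of determining how large $\CF(P)$ can be for polygons with $n$ vertices. It is the visibility version of conflict-free hypergraph colouring \cite{ELRS}, with colours modelling the frequencies of landmarks used by a mobile robot. They proved the bound $O(\log n)$ for monotone and for orthogonal polygons, and B\"artschi et al.\ \cite{BGMTW} extended it to all simple polygons. For guards restricted to vertices see \cite{CGHR}.

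Logarithms are binary, $n$ is large, and $\lambda(n)=\log n/\log\log n$.

\subsection{Monotone polygons}

A polygon is \emph{monotone} if its intersection with every vertical line is connected, and \emph{orthogonal} if its edges are axis-parallel. A \emph{histogram} is an orthogonal polygon with an edge, its \emph{base}, from which every point is reached by a perpendicular segment inside the polygon. A histogram with a horizontal base is monotone.

\begin{theorem}\label{thm:mono}
Every monotone polygon $P$ with $n$ vertices has $\CF(P)=O(\lambda(n))$.
\end{theorem}

The best published lower bound that we know of is $\Omega(\log\log n/\log\log\log n)$, proved for histograms by Hoffmann et al.\ \cite{HKSVW}. We improve it exponentially, showing that \cref{thm:mono} is tight.

\begin{theorem}\label{thm:lower}
There are histograms $P$ with at most $n$ vertices and $\CF(P)\ge(\frac16-o(1))\lambda(n)$.
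\end{theorem}

\subsection{Orthogonal polygons}

Hoffmann et al.\ \cite{HKSVW} also studied \emph{rectangular} visibility, in which the whole axis-parallel rectangle spanned by two points must lie in $P$. In that model the answer for orthogonal polygons is $\Theta(\log\log n)$. \Cref{thm:lower} shows that ordinary visibility behaves very differently. Nevertheless, the upper bound of \cite{BS} can be improved for this class too.

\begin{theorem}\label{thm:ortho}
Every orthogonal polygon $P$ with $n$ vertices has
\[\CF(P)=O\big(\log n/(\log\log n)^{1/6}\big).\]
\end{theorem}

No general position is assumed. The worst case for orthogonal polygons is thus $\log n/(\log\log n)^{\Theta(1)}$. We do not determine the exponent of $\log\log n$ for this class.

\subsection{Organization of the paper}

\Cref{sec:prelim} collects tools on hypergraphs and terrains. We prove \cref{thm:mono} in \cref{sec:mono}, \cref{thm:lower} in \cref{sec:lower}, and \cref{thm:ortho} in \cref{sec:ortho}.

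\section{Preliminaries}\label{sec:prelim}

We write $x(p)$ for the abscissa of a point $p$. If several sets are served using disjoint palettes, then all the guards together serve their union. Each guard set constructed below can avoid any prescribed finite set of points, so such combinations never put two guards at one point.

\subsection{Planar Delaunay graphs}

The \emph{Delaunay graph} of a hypergraph on a vertex subset $V'$ has as edges the two-element sets $h\cap V'$, where $h$ is a hyperedge. The next lemma follows from the colouring algorithm of Smorodinsky \cite{Smo}. It is a special case of the theorem of Jartoux et al.\ \cite[Section 4.3]{JKSY} on hypergraphs with hereditarily linear Delaunay graphs. We recall the proof.

\begin{lemma}\label{lem:del}
If all Delaunay graphs of a hypergraph on $r\ge2$ vertices are planar, then its vertices can be coloured with $O(\log r)$ colours so that every nonempty hyperedge has a uniquely coloured vertex.
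\end{lemma}
\begin{proof}
Every induced sub-hypergraph has a $6$-colouring with no monochromatic hyperedge of size at least two. Indeed, delete a vertex of Delaunay degree at most five, colour the rest inductively, and colour the deleted vertex differently from its neighbours. Now repeatedly take a largest class of such a colouring, give it a new colour and delete it. This takes $O(\log r)$ rounds, and the last colour used in a hyperedge is unique in it.
\end{proof}

As in \cite{Kes}, we certify planarity by the Hanani--Tutte theorem \cite{Tutte}. It implies that a graph is planar if it can be drawn so that any two edges with four distinct ends are disjoint.

\subsection{Terrains and cells}

A \emph{terrain} is a set $T=\{(x,y):a\le x\le b,\ y\ge f(x)\}$. Here $f$ is piecewise affine with finitely many \emph{breakpoints}, including $a$ and $b$, and at each breakpoint $f$ equals its smallest one-sided limit. In this subsection visibility is taken in $T$. Part (b) below is a form of the standard order claim for terrains \cite{BKM}.

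\begin{observation}\label{obs}
\begin{enumerate}[(a)]
\item If $p$ sees $q$, then $p$ sees every point vertically above $q$.
\item Let $m$ see $g$ and $z$, where $x(g)\le x(m)$ and $x(g)<x(z)$. If $m$ is on or below the line $gz$, then $g$ sees $z$. If $m$ is strictly below it and $z$ is interior to $T$, then $g$ also sees the points just below $z$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) is immediate, and it gives (b) when $x(z)\le x(m)$. Otherwise the segment $gz$ lies above the path $gmz$. For the last assertion, reroute the end of this path within a small disc around $z$ contained in $T$.
\end{proof}

Let $Q\subset T$ be bounded and relatively open, and let it contain all points of $T$ vertically below its own points. If $s$ is not a breakpoint and $Q$ meets the line $x=s$, the upper endpoint of the intersection is the \emph{top point} of $Q$ at $s$. It is interior to $T$ and is not in $Q$. Let $\widehat Q$ consist of $Q$ and its top points.

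\begin{definition}
Such a set $Q$ is a \emph{cell} if, whenever $p\in Q$ sees $z\in\widehat Q$, the half-open segment $[p,z)$ lies in $Q$.
\end{definition}

The part of $T$ strictly below a non-vertical line is a cell. So is the intersection of a cell with another cell, or with an open half-plane bounded by a vertical line.

\begin{lemma}\label{lem:cut}
Let $Q$ be a cell, let $s$ not be a breakpoint, and let $g$ be the top point of $Q$ at $s$. Let $Q^+$ consist of the points of $Q$ with $x>s$ that do not see $g$ (all points of $Q$ with $x>s$ if $g$ does not exist). Then $Q^+$ is a cell, and
\begin{enumerate}[(i)]
\item no point of $Q^+$ sees a point of $\widehat Q$ with $x\le s$;
\item no point of $\widehat{Q^+}$ sees a point of $Q$ with $x\le s$.
\end{enumerate}
The mirror statement holds to the left of $s$.
\end{lemma}
\begin{proof}
Visibility regions are closed, so $Q^+$ is relatively open. It is closed downwards by \cref{obs}(a), and $\widehat{Q^+}\subseteq\widehat Q$.

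A segment violating (i) meets the line $x=s$ in $\widehat Q$. So $g$ exists, and the endpoint in $Q^+$ sees it, a contradiction. For (ii) it remains to consider a top point $z$ of $Q^+$. The segment now meets $x=s$ in a point $m\in Q$, strictly below $g$. By \cref{obs}(b), $g$ sees the points just below $z$, although they belong to $Q^+$.

Finally, let $p\in Q^+$ see $z\in\widehat{Q^+}$. Then $[p,z)\subset Q$. Suppose that a point $m$ of the open segment sees $g$. As $p$ does not see $g$, the point $m$ is strictly above the line $gp$, and hence strictly below the line $gz$. So $g$ sees $z$, and also the points just below $z$ if $z$ is a top point. In either case $g$ sees a point of $Q^+$, a contradiction.
\end{proof}

\section{Guarding monotone polygons}\label{sec:mono}

The saving over $\log n$ comes from splitting a cell into many parts while each part loses only two colours.

\begin{lemma}\label{lem:cell}
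Let $k\ge2$, and let $Q$ be a cell lying over an interval with at most $k^t$ breakpoints. Then $Q$ can be served with $k+2t$ colours by guards in $\widehat Q$, whose abscissae avoid any prescribed finite set. In particular, $O(\lambda(n))$ colours suffice if there are $O(n)$ breakpoints.
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$, on each side of the breakpoint the terrain is convex. Put one guard in $Q$ on each side that $Q$ meets, with different colours. (One guard suffices if there is no breakpoint.) As $Q$ is relatively open, this also serves its points over the breakpoint.

For $t\ge1$, choose non-breakpoints $s_1<\dots<s_{k-1}$ that split the interval into parts with at most $k^{t-1}$ breakpoints each. Put a guard $g_i$ at the top point of $Q$ at $s_i$, if it exists, and give these guards distinct colours.

Let $Q_i$ consist of the points of $Q$ strictly between $s_{i-1}$ and $s_i$ that see neither $g_{i-1}$ nor $g_i$, where $s_0=-\infty$ and $s_k=\infty$. By \cref{lem:cut} it is a cell. Serve it inductively, without using the colours of $g_{i-1}$ and $g_i$.

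By \cref{lem:cut}(i), a point of $Q_i$ sees only guards placed for $Q_i$, so it is served. Any other point $p\in Q$ between $s_{i-1}$ and $s_i$ sees $g_{i-1}$ or $g_i$. All other guards of that colour lie in sets $\widehat{Q_j}$ with $j\ne i$, which $p$ does not see by \cref{lem:cut}(ii). Likewise, a point of $Q$ on the line $x=s_i$ sees $g_i$ and no point of any $\widehat{Q_j}$.

For the last assertion take $k=\lceil\lambda(n)\rceil$ and $t=O(\log n/\log k)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:mono}]
We use a greedy decomposition in the manner of minimum-link paths \cite{Suri}. Let $x_0$ be the least abscissa in $P$. Given $x_{i-1}$, let $x_i$ be largest such that some segment $\sigma_i\subset P$ projects onto $[x_{i-1},x_i]$. Each step reaches at least the next vertex abscissa, so we arrive at the right end of $P$ in finitely many steps.

Let $P_i$ be the closure of $P\cap\{x_{i-1}<x<x_i\}$. It consists of $\sigma_i$, a cell below $\sigma_i$, and a reflected cell above $\sigma_i$. Serve the cells by \cref{lem:cell} and $\sigma_i$ by one more guard, with all guards in the open slab.

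No segment in $P$ crosses two consecutive slabs completely, by the choice of the $x_i$. So guards of $P_i$ are invisible from $P_j$ when $|i-j|\ge3$. Three palettes of size $O(\lambda(n))$, used cyclically, therefore suffice.
\end{proof}

\section{A lower bound for histograms}\label{sec:lower}

In this section we prove \cref{thm:lower}. Let $h$ be large, let $N=4^h$, and let $\nu(t)$ be the largest $a$ such that $4^a$ divides $t$. Consider the union of \emph{columns}
\[P_h=\bigcup_{t=1}^{N-1}\big[t-\tfrac12,t+\tfrac12\big]\times\big[2^{\nu(t)},2^h\big].\]
It is a histogram with its base on top and at most $2N$ vertices. Its recursive shape resembles the spike polygons of \cite{HKSVW}. The new feature is the choice of heights, which grow like the square root of the spacing.

\begin{lemma}\label{lem:range}
If $(x,y)$ sees $(x',y')$ in $P_h$, then $|x-x'|<16yy'$.
\end{lemma}
\begin{proof}
Assume $y\le y'$ and $|x-x'|\ge16yy'$. Choose an integer $a$ with $2y<2^a\le4y$. Between $x$ and $x'$ there is a multiple $t$ of $4^a$ with $|t-x|\le4^a\le16y^2$. At abscissa $t$ the segment has height at most $y+16y^2y'/|x-x'|\le2y<2^{\nu(t)}$, so it leaves $P_h$.
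\end{proof}

Call a real number $x\in[\frac12,N-\frac12]$ \emph{typical} if its distance from $[t-\frac12,t+\frac12]$ exceeds $4^{\nu(t)}/(12h)$ for every column $t$ with $\nu(t)\ge1$. In that case $(x,y)\in P_h$ for all $y\in[1,2^h]$. The other numbers have measure at most
\[\sum_{a=1}^{h-1}\frac N{4^a}\Big(1+\frac{4^a}{6h}\Big)\le\frac N2,\]
so the typical numbers have measure at least $N/3$.

Put $\mu=13h^2$ and $M=96h(\mu+1)$. Multiplying the height of an observer by $M$ extends the range of a guard by a factor of more than $\mu$:

\begin{lemma}\label{lem:extend}
Let $x<x'$ be typical and let $1\le y\le2^h/M$. Suppose that $g=(x-d,z)$ sees $(x,y)$, where $d>0$ and $x'\le x+\mu d$. Then $g$ sees $(x',My)$.
\end{lemma}
\begin{proof}
Let $\ell=x'-x(g)$. By \cref{lem:range}, $\ell\le(\mu+1)d<16(\mu+1)yz$. At abscissa $s=x(g)+\alpha\ell$, where $0\le\alpha\le1$, the segment from $g$ to $(x',My)$ has height
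\[Y=(1-\alpha)z+\alpha My\in[1,2^h].\]
At $s=x$ we have $\alpha\ge1/(\mu+1)$, so $Y\ge y$. To the left of $x$ the segment is therefore above the segment from $g$ to $(x,y)$, and so lies in $P_h$.

Now let $s\in[x,x']$ lie in a column $t$ with $\nu(t)\ge1$. Since $x$ and $x'$ are typical,
\[4^{\nu(t)}<12h\min(\alpha,1-\alpha)\,\ell\le24h\,\alpha(1-\alpha)\,\ell\le4\alpha(1-\alpha)Myz\le Y^2,\]
where the last step is the AM--GM inequality. So the segment passes above the floor of this column. The remaining columns have floor $1$.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
Let $m=\lfloor h/\log M\rfloor$, and suppose that $P_h$ has a conflict-free guarding with $m$ colours. For typical $x$ consider the points $p_i(x)=(x,M^i)$, $0\le i\le m$. Two of them are served by the same colour $c$. The set of visible guards grows with $i$. Hence, for some $i<m$, both $p_i(x)$ and $p_{i+1}(x)$ see exactly one guard of colour $c$, and it is the same guard.

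Fix $c$ and $i$. Let $X$ be the set of typical $x$ for which this happens with the guard strictly to the left of $x$. Partition $X$ into nonempty sets $X_g$ according to that guard $g$. Put $b_g=\sup X_g$ and $d_g=b_g-x(g)>0$, so that $X_g$ has measure at most $d_g$.

We claim that the intervals $(b_g,b_g+\mu d_g)$ are pairwise disjoint. Otherwise $b_g\le b_{g'}<b_g+\mu d_g$ for some $g\ne g'$. Take $x\in X_g$ and $x'\in X_{g'}$ sufficiently close to the suprema. After exchanging the roles of $g$ and $g'$ if necessary (which can happen only if $b_g=b_{g'}$), we have
\[x<x'\le x+\mu(x-x(g)).\]
By \cref{lem:extend}, $p_{i+1}(x')$ sees $g$ as well as $g'$, a contradiction.

By \cref{lem:range}, $\mu d_g\le16\mu M^i2^h\le16\mu N/M\le N$. So the disjoint intervals lie in $[0,2N]$, and $X$ has measure at most $2N/\mu$. The same bound holds for guards on the right, and only finitely many $x$ are abscissae of guards. Summing over $c$, $i$ and the two sides, the typical numbers have measure at most $4m^2N/\mu\le4N/13<N/3$, a contradiction.

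Thus $\CF(P_h)>h/\log M=(\frac13-o(1))h/\log h$. Take the largest $h$ with $2\cdot4^h\le n$.
\end{proof}

\section{Guarding orthogonal polygons}\label{sec:ortho}

In this section we prove \cref{thm:ortho}. We first reduce to a tree of histograms, which we divide into $D$ scales. Each scale gets its own palette for \cref{lem:cell}. The remaining points are served from ceilings. Doing this separately for each scale would take $D$ palettes of size $O((\log n)/D)$. We show that $D^{4/5}$ such palettes are enough.

\subsection{Reduction to cascades}

We use two standard decompositions of an orthogonal polygon. First, the vertical lines through its vertices cut it into closed \emph{rectangles}, whose adjacency graph is a tree. A non-vertical segment joining two rectangles runs along the tree path between them, and this path is monotone in $x$. An abscissa is \emph{generic} if it is not that of a vertex.

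The second is the \emph{histogram partition} from an edge $e$, used also in \cite{BS,HKSVW}. Its root is the closure of the set of points reached from $e$ by perpendicular segments through the interior. The rest consists of polygons attached along chords perpendicular to $e$, and these are partitioned recursively from their chords. There are fewer histograms than vertices.

A histogram \emph{points} in the direction away from its base. Its \emph{region} is its union with its descendants. A point is \emph{owned} by the histogram closest to the root that contains it. We often use the following property of a non-root histogram.

\begin{description}
\item[(B)] It owns no point of its base. A segment entering or leaving its region meets the base. Near the base, the region lies on the side to which the histogram points, and the rest of the polygon lies on the other side.
\end{description}

\begin{definition}
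A \emph{cascade} is an orthogonal polygon with an edge $e$ such that every histogram of the partition from $e$ points left or down. A point is \emph{exposed} if it sees $e$ along a segment of positive slope.
\end{definition}

\begin{proposition}\label{prop:cascade}
The exposed points of a cascade with at most $n$ vertices can be served with $O(\log n/(\log\log n)^{1/6})$ colours.
\end{proposition}

The reduction follows the method of \cite{BS,BGMTW}, in which mutually invisible parts of a window partition \cite{Suri} share a palette.

\begin{proof}[Proof of \cref{thm:ortho}, assuming \cref{prop:cascade}]
We group the $O(n^2)$ rectangles of $P$ into \emph{pieces}. Start from a rightmost rectangle and call its right side its \emph{entrance}. Its piece consists of all rectangles behind the entrance that are crossed from side to side by a segment starting on the entrance. Each unassigned rectangle adjacent to this piece starts a child piece in the same way, its entrance being the side that faces the parent. Divide the pieces into six classes, by depth modulo $3$ and by whether they extend to the left or to the right.

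No non-vertical segment joins two pieces of one class. If neither piece is an ancestor of the other, the segment passes through both entrances, so the pieces extend in opposite directions. Otherwise it passes through the first rectangles $R_1,R_2,R_3$ of three successive pieces. Then $R_2$ would belong to the piece of $R_1$.

Serve the first rectangle of each piece by a guard in its interior, with one colour per class. Then \emph{truncate} the piece by deleting the half of that rectangle next to the entrance. Among the pieces met by a vertical segment, all but at most one are met only in their entrances. Hence truncated pieces of one class are mutually invisible.

It remains to serve one truncated piece $S$ by guards in $S$. Assume that it extends to the left, and let $e$ be its right edge. Let $W$ be the set of points that see a point of $e$. It meets every vertical cross-section of every rectangle of $S$.

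\paragraph*{Points outside $W$}
By the standard description of weak visibility regions \cite{Ghosh}, $S\setminus W$ consists of finitely many \emph{pockets}. Each is cut off by a \emph{window}, which is a part of a sight segment to $e$ ending at a vertex. A pocket contains no complete vertical cross-section. So it is the set of points vertically below its window, or the set of points vertically above it. Thus it is a cell or a reflected cell, and we serve it by \cref{lem:cell} with guards at generic abscissae.

All lower pockets can share one palette. Indeed, let a point $p$ of a lower pocket see a guard $z$ of a lower pocket. If $x(p)=x(z)$, the pockets are the same. Otherwise let $X$ be the pocket of the left one of $p,z$, and extend its window to a sight segment $\ell$ reaching $e$. Then $\ell$ runs through the same rectangles as $pz$. No point of $W$ lies vertically below $p$ or $z$, so both are on or below $\ell$, and $p$ is strictly below. The open segment $pz$ therefore misses the window and stays in $X$. Again the pockets are the same. Upper pockets are symmetric.

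\paragraph*{Points of $W$}
The points that see $e$ horizontally form the root histogram of $S$, together with finitely many horizontal segments sticking out of it. The root histogram is a cell together with a base, so $O(\lambda(n))$ colours serve it. Two of the protruding segments cannot see each other, since the trapezoid between the two points and $e$ would lie in the root histogram. So one guard on each, all of one new colour, serves them.

Suppose that $q$ is outside the root histogram and sees $e$ with positive slope. By (B), its owner and all ancestors of the owner point left or down. The histograms that point left or down, and all of whose ancestors do, form a cascade. It is obtained from $S$ by cutting along chords, so visibility within it is unchanged, and $q$ is exposed in it. Apply \cref{prop:cascade}. Negative slopes are symmetric. All polygons involved have $O(n^2)$ vertices, which affects only the constants.
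\end{proof}

\subsection{Scales and sites}

The rest of the paper proves \cref{prop:cascade}. Fix a cascade $S$ with edge $e$. Its root histogram is served as above. Reflection in the line $y=x$ exchanges left and down. So it suffices to serve the exposed points owned by non-root histograms that point down.

From any point of $S$ one can reach the upper right end of $e$ by moving only up and right. Hence every rectangle has at most one neighbour on its right, and the top of this neighbour is at least as high. This gives:

\begin{description}
\item[(R)] Paths in $S$ that go to the right from a common point, or through a common rectangle, run through the same rectangles from then on. The heights of the tops of these rectangles do not decrease.
\end{description}

Call the histograms pointing left \emph{nodes}, and call the children of a node its \emph{wells}. The nodes form a forest, in which the \emph{child nodes} of $A$ are the children of its wells. Let $w(A)<n$ be the number of nodes in the subtree of $A$. Choose $D=4^m$ with
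\[(\log\log n)^{5/6}\le D<4(\log\log n)^{5/6},\]
and put $r=n^{1/D}$. The \emph{scale} of $A$ is $\lfloor\log_r w(A)\rfloor\in\{0,\dots,D-1\}$. A \emph{batch} is a maximal connected set of nodes of equal scale. Each batch is a tree with fewer than $r$ leaves, and each path to a root meets at most $D$ batches.

Fix a sufficiently small $\delta>0$. Let $H$ be a well of $A$, and let $Q$ be the cell obtained by removing the base from $H$. Let $x_1<\dots<x_u$ be the abscissae of the bases of those children of $H$ that lie in the batch of $A$, and put $x_{u+1}=\infty$. Define $Q_0=Q\cap\{x<x_1\}$, and for $1\le i\le u$ define:
\begin{itemize}
\item the cell $Q_i=Q^+\cap\{x<x_{i+1}\}$, where $Q^+$ is given by \cref{lem:cut} at $s_i=x_i+\delta$;
\item the \emph{site} $I_i$, the open piece of ceiling of $A$ that is hit by going vertically up from the base of $H$ at abscissae in $(x_i+\delta,x_i+2\delta)$.
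\end{itemize}

\begin{lemma}\label{lem:private}
All the cells $Q_i$ of all wells can be served with $O(D\lambda(n))$ colours in total. Every other point owned by a well of $A$ sees some site of $A$ entirely.
\end{lemma}
\begin{proof}
Apply \cref{lem:cell} with generic abscissae and one palette per scale. We check that a point $p$ of one cell sees no guard $z$ of another cell of the same scale. Within one well this is \cref{lem:cut}. Suppose next that neither well is an ancestor of the other. By (B), the segment from $p$ rises to leave the region of its well, and then it cannot enter the region of the other.

So let one well lie in the region of a child $B$ of the other well $H$. Scales are monotone along the forest, so $B$ is in the same batch as the node of $H$. Its base is therefore at some $x_i$. The segment crosses this base from left to right on its way into $H$. So its endpoint in $H$ belongs to $\widehat{Q_j}$ for some $j\ge i$, and the segment crosses $x=s_j$ within $H$. If that endpoint is $p$, this contradicts \cref{lem:cut}(i). If it is $z$, the segment rises by (B), so it crosses $x=s_j$ below the base of $H$. This contradicts \cref{lem:cut}(ii).

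Now let $p\in Q$ lie in none of the cells, with $x_i\le x(p)<x_{i+1}$. If $x(p)\le x_i+2\delta$, then $p$ lies in the rectangle whose top contains $I_i$. Otherwise $p$ sees the base of $H$ at $s_i$, and hence at all abscissae in $[s_i,x(p)]$. For $c\in I_i$, the node $A$ contains the box over $[x(c),x(p)]$ between this base and the height of $c$. So $p$ sees $c$.
\end{proof}

\begin{lemma}\label{lem:hidden}
Let $q$ be owned by a well of $A$ and see a point $c$ in a site of a node $B$. Then either $B$ is a child or grandchild node of $A$, or else $c$ is higher than $q$ and $B$ is $A$ or an ancestor of $A$.
\end{lemma}
\begin{proof}
If $B$ is $A$ or an ancestor of $A$, then $c$ is higher than $q$ by (B). Otherwise the segment from $c$ goes right and reaches the base of $B$. It does not rise, as it starts on a ceiling. So it stays in the parent histogram of $B$, unless it runs along the base of that histogram. In the latter case it continues in the parent node $B'$ of $B$. If it reaches the base of $B'$, it does so below the upper end of that base, and then it stays in the parent histogram of $B'$. Thus the owner of $q$ is the parent histogram of $B$ or of $B'$.
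\end{proof}

From now on we use separate palettes for the three residues of node depth modulo $3$, and we fix one residue. We consider only the sites of nodes with this residue. A \emph{viewer} is an exposed point owned by a well of such a node. By \cref{lem:hidden}, a viewer sees only sites of its own node and of ancestors, and it sees them along rising segments.

For every node that has sites, call one leftmost site \emph{principal} and the others \emph{ordinary}. A node has at most as many sites as it has child nodes in its batch. Hence a batch has fewer ordinary sites than leaves, and so fewer than $r$.

\begin{lemma}\label{lem:principal}
The viewers that see the principal site of their own node entirely can be served with $D$ colours.
\end{lemma}
\begin{proof}
Put one guard in each principal site, coloured by the scale of its node. Suppose that a viewer of $A$ sees the guard $c$ of a proper ancestor $B$ of the same scale. Their depths differ by at least three. So the segment crosses the bases of a grandchild node and a child node of $B$, at abscissae $x''<x'<x(c)$. The child is in the batch of $B$ and the site is leftmost, so $x(c)-x'<2\delta$.

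Let $\eta$ be the least positive difference of vertex coordinates. The segment rises by at least $\eta$ between $x'$ and $x(c)$. It therefore rises by at least $\eta^2/(2\delta)$ between $x''$ and $x'$. For small $\delta$ this exceeds the height of $S$.
\end{proof}

\subsection{Crossing sight lines}

Choose an arbitrary point, called a \emph{centre}, in each ordinary site.

\begin{lemma}\label{lem:cross}
Let viewers $q$ and $q'$ see centres $c$ and $c'$, respectively. If the segments $qc$ and $q'c'$ meet, then $q$ sees $c'$ or $q'$ sees $c$.
\end{lemma}
\begin{proof}
Let $z$ be a common point. Both segments have direction angles in $(0,\pi)$, and we may assume that the angle of $qc$ is at least that of $q'c'$. We show that $q$ sees $c'$. This is clear if $q,z,c'$ are collinear. Otherwise the path $qzc'$ rises and turns clockwise at $z$.

Suppose that $x(c')\le x(q)$. Then $x(z)<x(q)$. If $x(c')\le x(z)$, let $\gamma$ be the path $c'zq$. Otherwise let $\gamma$ be the part of $zq$ to the right of $x(c')$. In both cases $\gamma$ starts in the rectangle whose top contains $c'$, and it lies below the segment $c'q$. By (R), the tops of the rectangles along $\gamma$ are at least as high as $c'$. So $c'q\subset S$.

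Suppose that $x(c')>x(q)$. Then $x(z)<x(c')$. Let $\rho$ be a sight segment of positive slope from $q$ to $e$. If $x(z)\ge x(q)$, let $\gamma$ be the path $qzc'$. Otherwise let $\gamma$ be the part of $zc'$ to the right of $x(q)$. By (R), $\gamma$ and $\rho$ run through the same rectangles. Any rectangles that follow the end of $\rho$ have their tops in $e$, which contains no site. So $\rho$ reaches the abscissa of $c'$ and passes below $c'$. The segment $qc'$ now lies above $\rho$ and below $\gamma$, and hence in $S$.
\end{proof}

\begin{corollary}\label{cor:batch}
The centres of each batch have a colouring $\varphi$ with $O(\log r)$ colours such that every viewer that sees some of them sees a uniquely coloured one among them.
\end{corollary}
\begin{proof}
Take as hyperedges the sets of centres of the batch seen by the viewers. Draw each edge $\{c,c'\}$ of the Delaunay graph on a subset $V'$ as a path $cqc'$, where $q$ sees exactly these two centres of $V'$. By \cref{lem:cross}, edges with four distinct ends are disjoint. So the graph is planar, and \cref{lem:del} applies.
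\end{proof}

The second consequence is an ABA-freeness property in the sense of Keszegh and P\'alv\"olgyi \cite{KP}.

\begin{corollary}\label{cor:aba}
Let $q,q'$ be viewers in the region of a node $B$. Let $c_1,c_2,c_3$ be centres of three distinct proper ancestors of $B$, listed towards the root. Among these centres, it is impossible that $q$ sees exactly $c_1,c_3$ while $q'$ sees exactly $c_2$.
\end{corollary}
\begin{proof}
Suppose otherwise. The three sight segments cross the base of $B$ from left to right and then run through the same rectangles. By (B),
\[x(q),\,x(q')<x(c_1)<x(c_2)<x(c_3).\]
By \cref{lem:cross}, $q'c_2$ meets neither $qc_1$ nor $qc_3$. It ends on the ceiling above $qc_3$, so at abscissa $x(c_1)$ it lies between $qc_3$ and $c_1$. Followed backwards, it enters the triangle bounded by $qc_1$, $qc_3$ and the line $x=x(c_1)$, and it cannot leave. Thus $q'$ lies in this triangle, which is contained in $S$ by (R). So $q'$ sees $c_1$, a contradiction.
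\end{proof}

\subsection{Sharing palettes between batches}

\Cref{cor:aba} allows four successive batches to share three palettes. We iterate this saving.

\begin{lemma}\label{lem:labels}
Every batch can be given a set of \emph{labels} from $\{0,1,2\}^m$ with the following property. If a viewer sees some centre, then some label belongs to exactly one of the batches in which it sees a centre.
\end{lemma}
\begin{proof}
The batches form a forest with depths less than $4^m$. Write depths in base $4$, with digit positions $0,\dots,m-1$. For a batch $\beta$ with digit $t$ in position $j$, we define a set $\Lambda_j(\beta)\subset\{0,1,2\}$. If $t\le2$, let $\Lambda_j(\beta)=\{t\}$.

If $t=3$, let $\beta^*$ be the ancestor of $\beta$, possibly $\beta$ itself, whose depth is obtained by setting the digits below position $j$ to zero. The $3\cdot4^j$ batches directly above $\beta^*$ form three consecutive blocks, with digits $0,1,2$ in position $j$. For a viewer of $\beta^*$ or of a descendant, its \emph{trace} is the set of these blocks in which it sees a centre. By \cref{cor:aba}, one of $\{1\}$ and $\{0,2\}$ is not the trace of any such viewer. Let $\Lambda_j(\beta)$ be this set, chosen depending only on $\beta^*$ and $j$.

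The labels of $\beta$ are the elements of $\prod_j\Lambda_j(\beta)$.

Fix a viewer $q$, and let $\mathcal B_m\ne\emptyset$ be the set of batches in which it sees a centre. They lie on one path to a root. For $j=m-1,\dots,0$ we choose $a_j$ so that
\[\mathcal B_j=\{\beta\in\mathcal B_{j+1}:a_j\in\Lambda_j(\beta)\}\]
is nonempty and consists exactly of the members of $\mathcal B_{j+1}$ with one particular digit in position $j$.

Let $\tau$ be the set of digits other than $3$ that occur in position $j$ in $\mathcal B_{j+1}$. If the digit $3$ does not occur, take any $a_j\in\tau$. Otherwise all members with digit $3$ have the same $\beta^*$, and hence the same set $\Lambda_j(\beta)=\Lambda$. By induction, $\mathcal B_{j+1}$ contains all members of $\mathcal B_m$ with the given higher digits. So $\tau$ is the trace of $q$, and $\tau\ne\Lambda$. Any $a_j$ in the symmetric difference of $\tau$ and $\Lambda$ works.

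Finally, $\mathcal B_0$ consists of one batch. It is the only member of $\mathcal B_m$ with the label $(a_0,\dots,a_{m-1})$.
\end{proof}

Give each centre $c$ all the colours $(a,\varphi(c))$, where $a$ is a label of its batch. By \cref{lem:labels,cor:batch}, every viewer that sees a centre sees some colour exactly once. Since a guard carries only one colour, we must still move these colours apart.

\begin{lemma}\label{lem:split}
The viewers that see some ordinary site entirely can be served with $O(3^m\log r)$ colours.
\end{lemma}
\begin{proof}
We make three choices of centres and colour them as above, with three disjoint palettes. A line is \emph{critical} for a centre if it passes through the centre and through a vertex of $S$ at a different height. Choose the centres one at a time, each avoiding finitely many positions in its site, so that:
\begin{itemize}
\item each critical line contains only one vertex;
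\item different centres have different critical lines;
\item only vertices lie on critical lines of three different centres.
\end{itemize}
Replace each centre $c$ by distinct guards, one for each of its colours, in the $\varepsilon$-neighbourhood of $c$ in its site.

Call a viewer $q$ \emph{undecided} about $c$ if it sees some but not all of this neighbourhood. Then the segment from $q$ to a boundary point of the visible part contains a vertex $v\ne q$, which is lower than $c$.

For small $\varepsilon$, no viewer is undecided about three centres. Otherwise, along a sequence $\varepsilon\to0$, this happens with fixed centres $c_1,c_2,c_3$, fixed vertices $v_1,v_2,v_3$ and convergent viewers $q_\varepsilon$. The lines $q_\varepsilon v_i$ converge to the distinct critical lines $c_iv_i$, so the $v_i$ are distinct. The limit of $q_\varepsilon$ lies on all three critical lines, so it is a vertex. It then equals every $v_i$, a contradiction.

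Hence, for each viewer, one of the three choices has no centre about which it is undecided. In that palette the viewer sees exactly the guards of the centres that it sees. If it sees an entire ordinary site, it sees at least one of these centres, and so it is served.
\end{proof}

\begin{proof}[Proof of \cref{prop:cascade}]
By \cref{lem:private}, an exposed point owned by a well is served within a cell, or sees an entire site of its own node. In the second case it is served by \cref{lem:principal} or \cref{lem:split}, applied to its residue. Since $3^m\le D^{4/5}$ and $\log r=(\log n)/D$, the total number of colours is
\[O\big(D\lambda(n)+3^m\log r\big)=O\Big(\frac{D\log n}{\log\log n}+\frac{\log n}{D^{1/5}}\Big)=O\Big(\frac{\log n}{(\log\log n)^{1/6}}\Big).\qedhere\]
\end{proof}

\end{document}
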